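\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\nav}{nav}
\DeclareMathOperator{\exit}{exit}
\DeclareMathOperator{\ent}{entrance}

\title{Optimal Steiner Navigation in Hyperbolic Spaces\\ and the Cost of Removing Steiner Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A directed graph on a point set is navigable if, for every destination, every other vertex has an out-neighbor strictly closer to it. Deng et al.\ showed that $n$ points in the hyperbolic space $\HH^k$, $k$ constant, admit a navigable graph with Steiner points that has $O(n\log n)$ edges and routes of $O(\log^2 n)$ expected hops. Without Steiner points they obtained $O(n)$ edges, with progress measured by a discrete approximation of the distance.

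We show that $O(n)$ Steiner points suffice for constant out-degree and $O(\log n)$ hops in the worst case. All three bounds are optimal. They hold in every geodesic Gromov hyperbolic space that is doubling at small scales.

Without Steiner points, we show that linear size is attainable for the true distance if and only if $k\le 2$. In $\HH^4$ the worst-case size is $\Theta(n^{4/3})$. For large constant $k$ it lies between $n^{3/2-O(1/\sqrt k)}$ and $n^{3/2-\Omega(1/k)}$. On the other hand, an arbitrarily small fixed error in the distance restores linear size, together with $O(\log n)$ hops.
\end{abstract}

\section{Introduction}

Let $X$ be a set of $n$ points in a metric space with distance $d$. A directed graph on $X$ is \emph{navigable} if for all distinct $s,t\in X$ there is an edge $s\to v$ with $d(v,t)<d(s,t)$. Greedy routing cannot get stuck on such a graph, which makes it a basic model for graph-based nearest neighbor search. The costs of interest are the number of edges, the out-degree, and the number of hops. In Euclidean space of constant dimension, constant out-degree suffices~\cite{AM}. For general metrics with distinct distances, the worst-case number of edges is $\Theta(n^{3/2})$~\cite{Diwan,Conway,WD}.

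Deng, Gao, Liu, Lu, Luo, Weng and Xin~\cite{Deng} studied the problem in $\HH^k$ for constant $k$. With Steiner points they obtained $O(n)$ edges and constant out-degree, with no hop bound. To obtain $O(\log^2n)$ expected hops they used $O(n\log n)$ edges and logarithmic out-degree. Without Steiner points they obtained $O(n)$ edges, but progress toward a distant destination is then measured by a tile distance, which approximates $d$ up to scaling and an additive constant. This leaves two questions.
\begin{quote}
Can linear size, constant out-degree and logarithmic hop count be achieved together?

Without Steiner points, is linear size possible for the hyperbolic distance itself?
\end{quote}
We answer the first affirmatively, and the second negatively for every $k\ge3$.

\paragraph{Our Results.}
Our first result applies to $\HH^k$, and also, for example, to $\delta$-hyperbolic graphs of bounded degree.

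\begin{theorem}\label{thm:steiner}
Let $M$ be a geodesic $\delta$-hyperbolic space in which every ball of radius $r\le r_*$ is covered by $\lambda$ balls of radius $r/2$. For every $n$-point set $X\subseteq M$ there are $O(n)$ Steiner points $S\subseteq M$ and a directed graph on $X\cup S$ of maximum out-degree $O(1)$ such that:
\begin{enumerate}
\item[(i)] for every $t\in X$, every other vertex has an out-neighbor strictly closer to $t$;
\item[(ii)] a deterministic memoryless rule routes from any $s\in X$ to any $t\in X$ in $O(\log n)$ hops, each of which strictly decreases the distance to $t$.
\end{enumerate}
The rule uses $O(1)$ words stored at the current vertex, the distances from its out-neighbors to $t$, and a $\lceil\log_2n\rceil$-bit label of $t$. The constants depend only on $\lambda$ and $\delta/r_*$.
\end{theorem}

These bounds are optimal. With constant out-degree, only $2^{O(h)}$ vertices are reachable in $h$ hops, so $\Omega(\log n)$ hops are needed. Next, $\HH^2$ contains a point $o$ and $n-1$ points that are all farther from each other than from $o$~\cite[Section~5]{Deng}. Each of them needs an edge from $o$ or from a Steiner point, so constant out-degree requires $\Omega(n)$ Steiner points.

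Deng et al.\ also asked whether $\delta$-hyperbolic metrics that are doubling at constant scales have navigable graphs of linear size. Theorem~\ref{thm:steiner} gives a positive answer, with Steiner points, when these hypotheses hold in a geodesic ambient space. If they are imposed only on $X$, the answer is negative even with Steiner points (Proposition~\ref{prop:girth}).

Now let $\nav_k(n)$ be the largest size of a sparsest navigable graph, without Steiner points, over all $n$-point sets in $\HH^k$ with distinct pairwise distances. The Delaunay graph shows that $\nav_k(n)=O(n)$ for $k\le2$~\cite{Deng}.

\begin{theorem}\label{thm:exact}
Fix $k\ge3$.
\begin{enumerate}
\item[(a)] $\nav_k(n)=O\bigl(n^{3/2-1/(4h-2)}\bigr)$, where $h=\lceil k/2\rceil$.
\item[(b)] $\nav_k(n)=\Omega(n\log n/\log\log n)$.
\item[(c)] $\nav_k(n)=\Omega\bigl(n^{3/2-1/(4m+2)}\bigr)$ for every integer $m\ge1$ with $k\ge(m^2+5m+2)/2$.
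\end{enumerate}
In particular, $\nav_k(n)=O(n)$ if and only if $k\le2$, and $\nav_4(n)=\Theta(n^{4/3})$.
\end{theorem}

So the linear bound of~\cite[Section~4.3]{Deng} cannot be transferred from the tile distance to the true distance. Part (c) also gives $\Omega(n^{3/2-\gamma})$ edges in dimension $O(\gamma^{-2})$, where~\cite{Deng} needs dimension $\Theta(\gamma^{-2}\log n)$. Our upper and lower bounds do not match for $k=3$ or $k\ge5$.

Although some approximation of the distance is necessary for linear size, it can be made arbitrarily accurate.

\begin{theorem}\label{thm:approx}
Fix $k$ and $\eps>0$. For every $n$-point set $X\subseteq\HH^k$ there are a symmetric function $\tilde d$ on $X\times X$ with $|\tilde d-d|\le\eps\min\{1,d\}$ and a directed graph on $X$ with $O(n)$ edges, with the following property. Any $s\in X$ is joined to any $t\in X$ by a path of $O(\log n)$ hops along which $\tilde d(\cdot,t)$ strictly decreases, ties being broken by a fixed numbering of $X$.
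\end{theorem}

\paragraph{Overview of Main Techniques.}
The constructions of~\cite{Deng} treat short and long distances separately. We treat them together, using a quasi-metric $\rho$ that imitates Euclidean distance in the Poincar\'e ball and is doubling at all scales. In a net tree for $\rho$, a route climbs from $s$, crosses one bridge, and descends to $t$. We give each tree node a constant number of Steiner points so that \emph{every} jump forward along this route decreases the true distance to $t$. Shortening routes then becomes a problem about trees, which one extra edge per node solves.

For the lower bounds, we put ``sites'' in a small region and ``targets'' near the ideal boundary. An expansion of the distance formula shows that the targets can rank the sites by a polynomial with many free coefficients. This lets us realize incidence structures in which two sites share few targets, and each incidence then costs a constant fraction of an edge. For the upper bound, a random sample brings us into a small ball around the destination. Shallow cuttings then divide $X$ into small groups, few of which meet a typical ball.

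\section{Related Work}

\paragraph{Spanners and Routing.}
Krauthgamer and Lee~\cite{KL} studied spanners and routing in locally doubling $\delta$-hyperbolic spaces, and Kisfaludi-Bak and van Wordragen~\cite{KW} built Steiner spanners in $\HH^k$. Spanner paths need not be distance-decreasing. In doubling metrics, Giliberti et al.~\cite{Gil} answer approximate nearest neighbor queries in logarithmic time with a linear-size graph and an external search structure.

Our quasi-metric is a variant of the uniformization of Bonk, Heinonen and Koskela~\cite{BHK}. Our hierarchy is a well-separated pair decomposition on a net tree~\cite{CK,HM}. Tree shortcuts of bounded degree and logarithmic diameter are due to Solomon and Elkin~\cite{SE}, and local routing on them was studied in~\cite{BGR}. We include a short proof of the version we need. Theorem~\ref{thm:approx} adapts the exit and entrance vertices of~\cite{Deng}.

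\paragraph{Incidence Bounds.}
Lower bounds from neighborhoods with small overlap appear in~\cite{Diwan}. Waizer and Danieli~\cite{WD} made the connection with the Zarankiewicz problem explicit, in dimensions growing with $n$. Squaring a linear equation to turn incidences into halfspace containments is a device of Erickson~\cite{Eri}. Chan and Har-Peled~\cite{CH} used shallow cuttings to bound biclique-free incidences with halfspaces, and their bound is tight in $\RR^5$. Hunter et al.~\cite{Hunter} gave an $\Omega(n\log n/\log\log n)$ example in $\RR^4$.

Our lattice configuration follows~\cite{BHPT,BK,DS}, and our recursion in $\HH^3$ follows the one for rectangles in~\cite{Basit}. What is new in our lower bounds is the realization of these structures by hyperbolic balls centered at input points, in such low dimensions.

\section{Preliminaries}

\subsection{Navigable Graphs}

A path ending at $t$ is \emph{monotone} if the distance to $t$ strictly decreases along it. A graph on $X$ is navigable exactly when every ordered pair is joined by a monotone path. A \emph{Steiner navigable graph} for $X$ is a graph on a finite superset of $X$, in a metric space containing $X$, in which every ordered pair of points of $X$ is joined by a monotone path. We assume $n\ge2$ throughout.

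\subsection{Hyperbolic Spaces}

In the half-space model, $\HH^k$ consists of the pairs $(z,u)$ with $z>0$ and $u\in\RR^{k-1}$, and
\begin{equation}\label{eq:dist}
\cosh d\bigl((z,u),(z',u')\bigr)=\frac{\|u-u'\|^2+z^2+z'^2}{2zz'}.
\end{equation}
Hyperbolic balls are Euclidean balls in this model.

In a general metric space $M$, fix a base point $o$ and put $|x|=d(o,x)$ and $(x|y)=\frac12(|x|+|y|-d(x,y))$. The space is \emph{$\delta$-hyperbolic} if $(x|z)\ge\min\{(x|y),(y|z)\}-\delta$ for all $x,y,z$ and $o$. This is equivalent to the four-point condition used in~\cite{Deng}.

Let $M$ be as in Theorem~\ref{thm:steiner}. Dividing the metric by $\max\{\delta,r_*\}$, we may assume that $\delta\le1$ and that $r_*$ is a positive constant. Define
\[
\eta(x)=e^{-|x|},\qquad
\rho(x,y)=2\sinh\frac{d(x,y)}2\,\sqrt{\eta(x)\eta(y)}=e^{-(x|y)}\bigl(1-e^{-d(x,y)}\bigr).
\]
The function $\rho$ is continuous, symmetric, less than $1$, and zero exactly on the diagonal. The next lemma is proved in Appendix~\ref{app}.

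\begin{lemma}\label{lem:rho}
The following hold in $M$.
\begin{enumerate}
\item[(a)] $d(q,t)<d(p,t)$ if and only if $\rho(q,t)^2/\eta(q)<\rho(p,t)^2/\eta(p)$.
\item[(b)] $|\eta(x)-\eta(y)|\le\rho(x,y)$, with equality if $y$ is on a geodesic from $x$ to $o$.
\item[(c)] $\rho(x,z)\le6\max\{\rho(x,y),\rho(y,z)\}$.
\item[(d)] If $q$ is on a geodesic from $p$ to $t$, then $\eta(q)\ge\frac13\min\{\rho(p,q),\rho(q,t)\}$.
\item[(e)] A $\rho$-ball of radius $Cr$ contains $O_C(1)$ points with pairwise $\rho$-distances greater than $r$.
\end{enumerate}
\end{lemma}

We use (c) freely. Applied to a chain of three steps, it gives a factor of $36$.

\section{Navigable Graphs in Hyperbolic Spaces}

\subsection{A Hierarchy with Bridges and Shortcuts}\label{sec:tree}

This subsection uses only properties (c) and (e) of $\rho$. Fix a constant $B\ge10^6$ and put $r_i=B^i$ for $i\in\mathbb Z$. Let $N_i=X$ for all sufficiently small $i$. Inductively, let $N_i$ be a maximal subset of $N_{i-1}$ with pairwise $\rho$-distances greater than $r_i$.

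The \emph{nodes} at level $i$ are the pairs $(u,i)$ with $u\in N_i$. The parent of $(u,i-1)$ is $(u,i)$ if $u\in N_i$, and otherwise some $(u',i)$ with $\rho(u,u')\le r_i$. Regard each $x\in X$ as a leaf at level $-\infty$, below all nodes $(x,i)$, and write $(x_i,i)$ for its ancestor at level $i$. By induction,
\begin{equation}\label{eq:anc}
\rho(x,x_i)\le6r_i .
\end{equation}

Two nodes $(u,i)$ and $(u',i)$ are \emph{near} if $\rho(u,u')\le r_{i+2}$, and \emph{far} otherwise. Near nodes have near parents, since $36r_{i+2}\le r_{i+3}$. A \emph{bridge} is an ordered pair of far nodes whose parents are near. For distinct $s,t\in X$ there is thus a unique level $j$ at which their ancestors form a bridge, and their ancestors are far exactly at the levels $i\le j$. A node at level $i$ is \emph{far from $t$} if it is far from $(t_i,i)$.

Let $T$ be the rooted tree formed by the leaves, the nodes with at least two children, and the ends of bridges. Each is attached to its lowest proper ancestor among these.

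\begin{lemma}\label{lem:size}
The tree $T$ has $O(n)$ nodes. Every node has $O(1)$ children, is near $O(1)$ nodes, and is an end of $O(1)$ bridges.
\end{lemma}

\begin{proof}
A bridge between $(u,i)$ and $(u',i)$ has $\rho(u,u')\le36r_{i+3}\le r_{i+4}$. The three constant bounds therefore follow from Lemma~\ref{lem:rho}(e). Moreover, one of $u,u'$ lies in $N_i\setminus N_{i+4}$; charge the bridge to it. A point lies in $N_i\setminus N_{i+4}$ for at most four values of $i$, so there are $O(n)$ bridges. Fewer than $n$ nodes have two or more children.
\end{proof}

The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:shortcut}
In a rooted tree with $N$ nodes there is a matching, consisting of ancestor--descendant pairs, with the following property. Walk from any node to any of its ancestors or descendants along the tree path. Jump to the partner of the current node whenever that partner lies ahead on the path, and take one tree edge otherwise. Then the walk has $O(\log N)$ steps.
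\end{lemma}

Fix such a matching in $T$, and call the tree edges and the matched pairs \emph{links}. The \emph{tree route} from $s$ to $t$ walks from $s$ up to $(s_j,j)$, crosses the bridge to $(t_j,j)$, and walks down to $t$, with both walks as in Lemma~\ref{lem:shortcut}. It has $O(\log n)$ steps.

\subsection{Routing with Steiner Points}

We need one geometric lemma for each direction of travel.

\begin{lemma}[Ascent]\label{lem:up}
For $u\in M$ and $R>0$ there is a set $Y$ of $O(1)$ points within $\rho$-distance $6R$ of $u$ with the following property. If $\rho(p,u)\le R$ and $\rho(p,t)>6R$, then $d(y,t)<d(p,t)$ for some $y\in Y$.
\end{lemma}

\begin{proof}
Let $Y$ be a maximal subset of $\{y:\rho(y,u)\le6R\}$ with pairwise $\rho$-distances greater than $R/6$. It has size $O(1)$ by Lemma~\ref{lem:rho}(e).

Choose $q$ on a geodesic from $p$ to $t$ with $\rho(p,q)=R$. Then $\rho(q,t)>R$, so $\eta(q)\ge R/3$ by (d). Since $\rho(q,u)\le6R$, some $y\in Y$ has $\rho(y,q)\le R/6$. By (b), $\eta(y)\ge\eta(q)/2$ and $\eta(p)\le4\eta(q)$. Hence
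\[
\frac{\rho(y,q)^2}{\eta(y)}\le\frac{R^2}{18\eta(q)}<\frac{R^2}{4\eta(q)}\le\frac{\rho(p,q)^2}{\eta(p)}.
\]
By (a), $d(y,q)<d(p,q)$. Therefore $d(y,t)<d(p,q)+d(q,t)=d(p,t)$.
\end{proof}

\begin{lemma}[Descent]\label{lem:down}
Suppose that $\rho(u,z)>6R$ for some $z\in M$. Then there is a point $b$ such that, for every $t$ with $\rho(u,t)<R/6$, we have $\rho(b,t)\ge R/6$, and $d(b,t)<d(p,t)$ whenever $\rho(p,t)\ge700R$.
\end{lemma}

\begin{proof}
Choose $b$ on a geodesic from $u$ to $z$ with $\rho(u,b)=R$. As above, $\eta(b)\ge R/3$. By (c), $R/6\le\rho(b,t)\le6R$. Put $P=\rho(p,t)\ge 700R$. Then $\rho(p,b)\le6P$, so $\eta(p)\le\eta(b)+6P\le19P\eta(b)/R$. Thus
\[
\frac{\rho(p,t)^2}{\eta(p)}\ge\frac{PR}{19\eta(b)}>\frac{36R^2}{\eta(b)}\ge\frac{\rho(b,t)^2}{\eta(b)},
\]
and (a) applies.
\end{proof}

\paragraph{The graph.}
Take $B=10^6$ and $R_i=40r_i$. For each non-leaf node $v=(u,i)$ of $T$, let $Y_v$ be the set given by Lemma~\ref{lem:up} for $u$ and $R_i$. Let $b_v$ be the point given by Lemma~\ref{lem:down}, if its hypothesis holds. It holds whenever $v$ is far from some node, because $r_{i+2}>6R_i$. These are the Steiner vertices, and for now we treat them as distinct even if their positions coincide. For a leaf $x$, put $Y_x=\{x\}$ and $b_x=x$. We add two kinds of edges.
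\begin{itemize}
\item For each link between a node $v$ and its ancestor $v'$, add all edges from $Y_v$ to $Y_{v'}$. Add also $b_{v'}\to b_v$ if both are defined.
\item For each bridge $(v,w)$, add all edges from $Y_v$ to $b_w$.
\end{itemize}
There are $O(n)$ vertices, each of out-degree $O(1)$.

Suppose that $v=(u,i)$ is far from $t$. Then
\begin{equation}\label{eq:far}
\rho(p,u)\le6R_i\quad\Longrightarrow\quad\rho(p,t)>r_{i+1}>700R_i,
\end{equation}
since otherwise the chain $u,p,t,t_i$ would give $\rho(u,t_i)\le36r_{i+1}\le r_{i+2}$. Note also that $\rho(t_i,t)<R_i/6$ by \eqref{eq:anc}, so Lemma~\ref{lem:down} applies to $t$ at each of its ancestors $w$ for which $b_w$ is defined.

\paragraph{Navigation algorithm.}
We follow the tree route from $s$ to $t$. On reaching a node $v$ on the way up, we move to the point of $Y_v$ closest to $t$. On reaching a node $w$ by the bridge or on the way down, we move to $b_w$. This point is defined, since $w$ is the leaf $t$ or is far from $s$.

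\begin{lemma}\label{lem:mono}
The resulting path is monotone.
\end{lemma}

\begin{proof}
Consider an upward step from $p\in Y_v$ to the node $v'=(s_i,i)$, where $i\le j$. As $v$ is below $v'$, we have $\rho(p,s)\le36R_{i-1}\le r_i$. Hence $\rho(p,s_i)\le36r_i\le R_i$. The node $v'$ is far from $t$, so by \eqref{eq:far} and Lemma~\ref{lem:up} the set $Y_{v'}$ contains a point closer to $t$ than $p$ is.

At the bridge, the current point $p$ has $\rho(p,s_j)\le6R_j$. So $\rho(p,t)>700R_j$ by \eqref{eq:far}, and Lemma~\ref{lem:down} shows that the step makes progress.

Finally, for $w=(t_i,i)$ we have $\rho(b_w,t)\ge R_i/6\ge700R_{i'}$ for all $i'<i$. By Lemma~\ref{lem:down}, a step to any lower non-leaf ancestor of $t$ makes progress. So does a step to $t$ itself.
\end{proof}

The algorithm is local. Label the leaves in depth-first order. Then the leaves below a node form an interval, and the leaves from which a node is far form the complement of $O(1)$ intervals. At a vertex of $Y_v$ we test whether $t$ is below $w$ for some bridge $(v,w)$. If not, we test whether the partner of $v$ is an ancestor that is far from $t$. At $b_w$ we test whether the partner of $w$ is a descendant of $w$ with $t$ at or below it, and otherwise which child leads to $t$. These tests determine the next step of the tree route and require $O(1)$ stored intervals. This proves Theorem~\ref{thm:steiner}(ii).

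\paragraph{Navigation from Steiner vertices.}
For (i), we give each Steiner vertex $p$ a further $O(1)$ out-edges. If $p$ is located at an input point $x$, it receives the out-edges of $x$ and an edge to $x$. Otherwise let $u\in X$ minimize $\rho(p,u)$, and choose $m$ with $r_{m-1}<\rho(p,u)\le r_m$. We distinguish two kinds of destination $t$.

Suppose that $\rho(p,t)>r_{m+3}$. Then $(u_m,m)$ is far from $t$, as otherwise $\rho(p,t)\le216r_{m+2}$. Let $v=(u_i,i)$ be the lowest ancestor of $u$ in $T$ with $i\ge m$. It does not depend on $t$. It exists and is far from $t$, because the bridge between $u$ and $t$ has level at least $m$. Since $\rho(p,u_i)\le36r_i\le R_i$, \eqref{eq:far} and Lemma~\ref{lem:up} show that edges from $p$ to $Y_v$ serve all such $t$.

Suppose that $\rho(p,t)\le r_{m+3}$. By Lemma~\ref{lem:rho}(e), there are $O(1)$ possibilities for $t_{m-2}$. Let $w$ be the highest node of $T$ at or below $(t_{m-2},m-2)$, and add the edge $p\to b_w$. If $w$ is a leaf, then $b_w=t$. Otherwise $w=(t_i,i)$ with $i\le m-2$. By the choice of $u$, both $\rho(p,t_i)$ and $\rho(p,t)$ exceed $r_{m-1}>700R_i$. So $b_w$ is defined and is closer to $t$ than $p$ is.

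We have used finitely many strict inequalities between distances, and $M$ has no isolated points. A small perturbation therefore makes the Steiner points distinct from each other and from $X$. This completes the proof of Theorem~\ref{thm:steiner}.

\subsection{Navigation Without Steiner Points}

\subsubsection{The True Distance}

We use Matou\v{s}ek's shallow cutting lemma.

\begin{lemma}[\cite{Mat}]\label{lem:cutting}
Given $n$ non-vertical hyperplanes in $\RR^D$ and $1\le L\le n$, the points lying below at most $L$ of them can be covered by $O_D((n/L)^{\lfloor D/2\rfloor})$ possibly unbounded simplices, each crossed by at most $L$ of the hyperplanes.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(a)]
Let $n$ be large and put $g=\lceil n^{(h-1)/(2h-1)}\rceil$. We construct a graph with $O(gn)$ edges, which is the claimed bound.

As in the constructions for general metrics~\cite{Diwan,Conway}, begin with a random sample $Q\subseteq X$ containing each point independently with probability $g/n$. For $t\in X$, list $X$ by increasing distance from $t$. Let $K_t$ be the initial segment ending at the first point of $Q$, with $K_t=X$ if $Q=\emptyset$. Then $\mathbb E|K_t|\le n/g$. By Markov's inequality we may fix $Q$ so that
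\[
|Q|\le3g,\qquad\sum_t|K_t|\le3n^2/g .
\]

Given a partition of $X$ into groups of size at most $g$, add the following edges:
\begin{enumerate}
\item from every point to every point of $Q$;
\item between any two points of a group, in both directions;
\item for every $t$ and every group meeting $K_t$, from the point of the group closest to $t$ to $t$.
\end{enumerate}
This graph is navigable. A source outside $K_t$ makes progress by an edge of type 1, and a source in $K_t$ by an edge of type 2 or 3. The first two types contribute $O(gn)$ edges. It remains to choose the groups so that the third does too.

Each $K_t$ is the intersection of $X$ with a Euclidean ball in the half-space model, and we may choose this ball to have no point of $X$ on its boundary. Under the lifting $x\mapsto(x,\|x\|^2)\in\RR^{k+1}$, the set $K_t$ consists of the points below a hyperplane. Define the \emph{depth} of $x$ to be the number of sets $K_t$ containing it. Put $L_j=2^jg^2$. Let $X_0$ consist of the points of depth at most $L_0$, and for $j\ge1$ let $X_j$ consist of those with depth in $(L_{j-1},L_j]$.

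If $X_j\ne\emptyset$, then $L_j<2n$. By Lemma~\ref{lem:cutting} we can cover the lifted $X_j$ by $O((n/L_j)^h)$ cells, each crossed by at most $L_j$ hyperplanes. (If $L_j>n$, use the whole space as one cell.) Assign each point of $X_j$ to one cell containing it. Split the points of each cell into groups of size $g$ and at most one smaller group.

Such a group meets at most $2L_j$ sets $K_t$. Indeed, the hyperplane of a set meeting it either crosses the cell or lies above every point of the group, and these points have depth at most $L_j$. Since
\[
\sum_jL_j|X_j|\le g^2n+2\sum_t|K_t|\le g^2n+6n^2/g,
\]
the number of edges of type 3 is at most
\[
\sum_j2L_j\Bigl(O\bigl((n/L_j)^h\bigr)+\frac{|X_j|}{g}\Bigr)
=O\Bigl(\frac{n^h}{g^{2h-2}}+gn+\frac{n^2}{g^2}\Bigr)=O(gn).
\]
Here we used $h\ge2$, $g^{2h-1}\ge n^{h-1}$ and $g^3\ge n$.
\end{proof}

In this graph every pair is joined by a monotone path of at most three hops.

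\subsubsection{An Approximate Distance}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
In this proof let $\rho$ be the Euclidean distance in the half-space model, and let $z(x)$ be the height of $x$. Properties (c) and (e) hold, so Section~\ref{sec:tree} applies. By \eqref{eq:dist},
\[
\sinh\frac{d(s,t)}2=\frac{\rho(s,t)}{2\sqrt{z(s)z(t)}}.
\]
For $s\ne t$, define $\tilde d(s,t)$ by the same formula with $\rho(s_j,t_j)$ in place of $\rho(s,t)$, where $j$ is the level of their bridge. Put $\tilde d(t,t)=0$. We have $|\rho(s,t)-\rho(s_j,t_j)|\le12r_j<12B^{-2}\rho(s_j,t_j)$. The derivative of $d$ with respect to $\ln\sinh(d/2)$ is $2\tanh(d/2)\le\min\{2,d\}$. Thus $|\tilde d-d|\le\eps\min\{1,d\}$ for a sufficiently large constant $B$.

Let $\prec_t$ order $X$ by $\tilde d(\cdot,t)$, breaking ties by the numbering. For a node $v$ of $T$, let $\exit(v)$ be the leaf of greatest height at or below $v$, with the same tie-breaking. For a node $w$, let $C(w)$ be the set of leaves below $v$, over all bridges $(v,w')$ in which $w'$ is $w$ or an ancestor of $w$. For $x\in C(w)$, the bridge between $x$ and $t$ is the same for all leaves $t$ at or below $w$. Hence all these $t$ induce the same order $\prec_t$ on $C(w)$. Let $\ent(w)$ be its first element, if $C(w)\ne\emptyset$.

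Add the following $O(n)$ edges, whenever their ends are defined and distinct:
\begin{itemize}
\item $\exit(v)\to\exit(v')$ and $\ent(v')\to\ent(v)$, for each link between $v$ and its ancestor $v'$;
\item $\exit(v)\to\ent(w)$, for each bridge $(v,w)$;
\item $\ent(t)\to t$, for each leaf $t$.
\end{itemize}
Follow the tree route from $s$ to $t$, with bridge $(v,w)$. Use exits on the way up and entrances on the way down, and finish at $t$.

On the leaves below $v$, the order $\prec_t$ is by decreasing height. So the exits are $\prec_t$-minima of growing sets. Next, $\exit(v)\in C(w)$, and the sets $C(\cdot)$ grow on the way down. The whole sequence is therefore non-increasing in $\prec_t$. Removing repetitions gives the required path.
\end{proof}

\section{Lower Bounds}

\subsection{From Incidences to Navigation}

\begin{definition}
An \emph{$(m,\ell)$-system} consists of finitely many \emph{sites} $s=(a_s,x_s,x_s',\varphi_s)$ and \emph{targets} $t=(b_t,y_t,y_t',\psi_t)$ in $\RR\times\RR^m\times\RR^m\times\RR^\ell$ such that
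\[
F(s,t)=a_s+b_t+x_s\cdot y_t'+x_s'\cdot y_t+\varphi_s\cdot\psi_t+\|x_s\|^2\|y_t\|^2
\]
is never zero. A site $s$ and a target $t$ are \emph{incident} if $F(s,t)<0$.
\end{definition}

Small perturbations of a system do not change its incidences. The last term of $F$ will come from the distance formula without using a further coordinate, which is what lets us reach dimensions $3$ and $4$.

\begin{lemma}\label{lem:realize}
Suppose that an $(m,\ell)$-system has $N$ sites and targets in total and $I$ incidences, and that any two sites have at most $c$ common incident targets, where $c\ge1$. Then $\nav_k(n)\ge\lfloor n/N\rfloor\,I/c$ for all $k\ge2m+\ell+1$.
\end{lemma}

\begin{proof}
Perturb so that the $x_s$ are distinct and the $y_t$ are distinct and nonzero. For small $\eps>0$, define
\[
z_s=\frac{\eps^2}{1+\eps^4a_s},\qquad
u_s=\bigl(\eps x_s,\,-\tfrac12\eps^3x_s',\,\eps^2\varphi_s\bigr),\qquad
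v_t=\bigl(-\tfrac12\eps^3y_t',\,\eps y_t,\,-\tfrac12\eps^2\psi_t\bigr).
\]
In $\HH^{2m+\ell+1}\subseteq\HH^k$, place the site $s$ at $(z_s,u_s)$ and the target $t$ at $(\zeta,v_t/\|v_t\|^2)$, where $\zeta>0$. We have
\begin{align*}
-2u_s\cdot v_t&=\eps^4(x_s\cdot y_t'+x_s'\cdot y_t+\varphi_s\cdot\psi_t),\\
\|v_t\|^2(\|u_s\|^2+z_s^2)&=\eps^4\|x_s\|^2\|y_t\|^2+O(\eps^6).
\end{align*}
So \eqref{eq:dist} gives
\[
\lim_{\zeta\to0}2\zeta\cosh d(s,t)
=\frac{1-2u_s\cdot v_t+\|v_t\|^2(\|u_s\|^2+z_s^2)}{\|v_t\|^2z_s}
=\frac{1+\eps^4\bigl(F(s,t)-b_t\bigr)+O(\eps^6)}{\eps^2\|v_t\|^2}.
\]
Fix $\eps$ small enough, and then $\zeta$ small enough. For each $t$, every incident site is now strictly closer to $t$ than every non-incident site. Every other target $t'$ is farther from $t$ than all sites, because $\cosh d(t,t')$ has order $\zeta^{-2}$ while $\cosh d(s,t)$ has order $\zeta^{-1}$.

Place $\lfloor n/N\rfloor$ isometric copies of this configuration, and the remaining points, very far from one another. Perturb to make all distances distinct. Within a copy, let $s$ be incident with $t$. A navigable graph must contain an edge from $s$ to $t$ or to another site incident with $t$. An edge from a site to a target serves at most one incidence, and an edge between two sites serves at most $c$. Each copy therefore needs at least $I/c$ edges.
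\end{proof}

\subsection{Three Dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(b)]
In a $(1,0)$-system, a site is a number $x_s$ with an arbitrary affine function $\alpha_s$, a target is a number $y_t$ with an arbitrary affine function $\beta_t$, and
\[
F(s,t)=\alpha_s(y_t)+\beta_t(x_s)+x_s^2y_t^2 .
\]
Fix an integer $\mu\ge2$. By induction on $i\ge0$, we construct a system with $\mu^i$ sites and $i\mu^{i-1}$ targets in which each site is incident with exactly $i$ targets and any two sites share at most one target. For $i=0$, take a single site.

Given the system for $i$, perturb it so that the $x_s$ are distinct and nonzero. Choose $\theta>0$ with $2\theta<(x_s-x_{s'})^2$ for all $s\ne s'$. Choose distinct numbers $c_1,\dots,c_\mu$ so close to $1$ that $x_s^2|c_j^2-1|<\theta/2$ for all $s$ and $j$. Let $\eps>0$ be sufficiently small in terms of these choices. For $1\le j\le\mu$, make a copy of every site and every target:
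\begin{align*}
x_{(s,j)}&=x_s,&\alpha_{(s,j)}(y)&=x_s^2(c_j^2-2c_jy)+\eps^2\alpha_s\bigl((y-c_j)/\eps\bigr),\\
y_{(t,j)}&=c_j+\eps y_t,&\beta_{(t,j)}(x)&=\eps^2\beta_t(x).
\end{align*}
These functions are affine, and
\[
\alpha_{(s,j)}(y)+x_s^2y^2=x_s^2(y-c_j)^2+\eps^2\alpha_s\bigl((y-c_j)/\eps\bigr),
\]
where the last term is $O(\eps)$ for bounded $y$. Consequently
\[
F\bigl((s,j),(t,j)\bigr)=\eps^2F(s,t),\qquad
F\bigl((s,j),(t,j')\bigr)=x_s^2(c_{j'}-c_j)^2+O(\eps)>0\quad(j'\ne j).
\]
We thus have $\mu$ copies of the old system, with no incidences between different copies.

For every old site $s'$, add a new target $t_{s'}$ with $y=0$ and $\beta(x)=x_{s'}^2-2x_{s'}x-\theta$. Then
\[
F\bigl((s,j),t_{s'}\bigr)=(x_s-x_{s'})^2-\theta+x_s^2(c_j^2-1)+O(\eps),
\]
which is negative for $s=s'$ and positive otherwise. So $t_{s'}$ is incident with exactly the $\mu$ copies of $s'$. Each site gains one incidence, and two sites still share at most one target. The number of targets becomes $i\mu^i+\mu^i$, completing the induction.

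For $i=\mu$ we have $N=2\mu^\mu$ and $I=\mu^{\mu+1}$. Take the largest $\mu$ with $N\le n$. Lemma~\ref{lem:realize} gives $\nav_k(n)\ge n\mu/4=\Omega(n\log n/\log\log n)$ for $k\ge3$.
\end{proof}

\subsection{Four and More Dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(c)]
Let $q$ be a large prime, and put $\nu=\lfloor q^{1/(m+1)}\rfloor$ and $A=2q^{m/(m+1)}\ge q/\nu$. Divide $\{0,\dots,q-1\}^{m+1}$ into $\nu^{m+1}<q$ boxes of side at most $A$. For each residue $i$, two of the $q$ multiples of $(1,i,\dots,i^m)$ modulo $q$ lie in the same box. Their difference is an integer vector $e_i$ with $\|e_i\|_\infty\le A$ that is congruent to a nonzero multiple of $(1,i,\dots,i^m)$. Its first coordinate is nonzero. By the Vandermonde determinant modulo $q$, any $m+1$ of these $q$ vectors are linearly independent.

As sites take the points of $\{1,\dots,G\}^{m+1}$, where $G=\lceil(qA)^{1/m}\rceil$. As targets take all hyperplanes that contain a site and have some $e_i$ as a normal. There are $O(qAG)=O(G^{m+1})$ of them. Each site lies on exactly $q$ of these hyperplanes. Two sites lie on at most $m$ common ones, because the normals of those are distinct vectors $e_i$ orthogonal to the difference of the sites. Thus
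\[
N=\Theta\bigl(q^{(2m+1)/m}\bigr),\qquad I=\Theta(qN).
\]

We express this configuration as a system. Write a site as $(\xi,x)\in\RR\times\RR^m$ and a hyperplane as $\xi=y\cdot x+\omega$. For small $\theta>0$, the quantity $F=m(\xi-y\cdot x-\omega)^2-\theta$ is negative on incident pairs and positive on all others.

Let $x^\circ=xx^{\mathsf T}-\frac1m\|x\|^2\mathrm{Id}$, and define $y^\circ$ likewise. These are traceless symmetric matrices, which form a space of dimension $m(m+1)/2-1$. Their inner product is $\langle x^\circ,y^\circ\rangle=(x\cdot y)^2-\frac1m\|x\|^2\|y\|^2$. Hence
\[
F=m\xi^2+(m\omega^2-\theta)+x\cdot(2m\omega y)+(-2m\xi x)\cdot y
+\bigl(m\langle x^\circ,y^\circ\rangle-2m\xi\omega\bigr)+\|x\|^2\|y\|^2 .
\]
This is an $(m,\ell)$-system with $\ell=m(m+1)/2$, and $2m+\ell+1=(m^2+5m+2)/2$. By Bertrand's postulate we can take $q=\Theta(n^{m/(2m+1)})$ with $N\le n$. Lemma~\ref{lem:realize} gives $\nav_k(n)=\Omega(nq)=\Omega(n^{3/2-1/(4m+2)})$.
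\end{proof}

\subsection{Discrete Hyperbolic Metrics}

The metrics below are trivially doubling at all scales below $R$. They show that the hypotheses of Theorem~\ref{thm:steiner} cannot be imposed on $X$ alone.

\begin{proposition}\label{prop:girth}
For every $R\ge1$ there are $c>0$ and arbitrarily large $n$-point $1$-hyperbolic metrics, with all distances distinct and at least $R$, for which every Steiner navigable graph has $\Omega(n^{1+c})$ edges.
\end{proposition}

\begin{proof}
Let $A=\lceil e^{R+1}\rceil$. Take a connected graph $\Gamma$ on $n$ vertices with girth greater than $4A+1$ and $\Omega(n^{1+c})$ edges~\cite{Erd}. For distinct vertices put $d(x,y)=R+\ln d_\Gamma(x,y)$, and add perturbations in $[0,0.1]$ to remove ties. Then $d(x,z)\le\max\{d(x,y),d(y,z)\}+1$, so $d$ is a metric.

Given $x,y,z,w$, we may assume by symmetry that $d(x,z)$ is the smallest of the four distances between $\{x,y\}$ and $\{z,w\}$. Then $d(x,y)+d(z,w)\le d(y,z)+d(x,w)+2$. This is the four-point condition with $\delta=1$.

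Map each vertex $p$ of a Steiner navigable graph to a nearest input point $\pi(p)$. To each edge $p\to p'$ with $d_\Gamma(\pi(p),\pi(p'))\le2A$, assign the unique shortest path in $\Gamma$ between these two points.

Now let $st$ be an edge of $\Gamma$. Every $p$ on a monotone path from $s$ to $t$ has $d(\pi(p),t)\le2d(p,t)\le2R+0.2$, and hence $d_\Gamma(\pi(p),t)\le A$. The assigned paths form a walk from $s$ to $t$ in the ball of radius $2A$ about $t$ in $\Gamma$. That ball induces a tree, so the walk uses $st$. The assigned paths therefore cover all edges of $\Gamma$, and each has at most $2A$ edges.
\end{proof}

\section{Conclusion and Future Work}

With Steiner points, size, out-degree and hop count can all be made optimal at once. Without them, $\HH^4$ is settled up to constant factors, but two gaps remain. In $\HH^3$ we know only that the answer lies between $n\log n/\log\log n$ and $n^{4/3}$. The bounds of~\cite{CH,Hunter} leave the same gap for points and halfspaces in $\RR^4$. For large $k$, the deficit of the exponent from $3/2$ lies between order $1/k$ and order $1/\sqrt k$. We also do not know whether the hop bound of Theorem~\ref{thm:steiner} can be achieved without labels, by always moving to the out-neighbor closest to the destination.

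\begin{thebibliography}{99}
\small
\bibitem{AM} S.~Arya and D.~Mount. Approximate nearest neighbor queries in fixed dimensions. SODA, 1993.
\bibitem{BHPT} I.~B\'ar\'any, G.~Harcos, J.~Pach and G.~Tardos. Covering lattice points by subspaces. \emph{Period. Math. Hungar.} 43, 2001.
\bibitem{Basit} A.~Basit, A.~Chernikov, S.~Starchenko, T.~Tao and C.-M.~Tran. Zarankiewicz's problem for semilinear hypergraphs. arXiv:2009.02922.
\bibitem{BHK} M.~Bonk, J.~Heinonen and P.~Koskela. Uniformizing Gromov hyperbolic spaces. \emph{Ast\'erisque} 270, 2001.
\bibitem{BGR} M.~Brankovic, J.~Gudmundsson and A.~van Renssen. Local routing in a tree metric 1-spanner. arXiv:2012.00959.
\bibitem{BK} P.~Brass and C.~Knauer. On counting point-hyperplane incidences. \emph{Comput. Geom.} 25, 2003.
\bibitem{CK} P.~Callahan and S.~R.~Kosaraju. A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields. \emph{J. ACM} 42, 1995.
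\bibitem{CH} T.~M.~Chan and S.~Har-Peled. On the number of incidences when avoiding an induced biclique in geometric settings. SODA, 2023. arXiv:2112.14829.
\bibitem{Conway} A.~Conway et al. Efficiently constructing sparse navigable graphs. SODA, 2026.
\bibitem{Deng} C.~Deng, J.~Gao, K.~Liu, K.~Lu, F.~Luo, P.~Weng and C.~Xin. Navigable graphs for low-dimensional hyperbolic spaces. arXiv:2610.24874.
\bibitem{Diwan} H.~Diwan, J.~Gou, C.~Musco, C.~Musco and T.~Suel. Navigable graphs for high-dimensional nearest neighbor search: constructions and limits. arXiv:2405.18680.
\bibitem{DS} T.~Do and A.~Sheffer. A general incidence bound in $\RR^d$ and related problems. arXiv:1806.04230.
\bibitem{Erd} P.~Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.} 11, 1959.
\bibitem{Eri} J.~Erickson. New lower bounds for halfspace emptiness. FOCS, 1996.
\bibitem{Gil} J.~Giliberti, S.~Har-Peled, J.~Sauer and A.~Vakilian. Graph-based nearest-neighbor search without the spread. arXiv:2602.06633.
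\bibitem{HM} S.~Har-Peled and M.~Mendel. Fast construction of nets in low-dimensional metrics and their applications. \emph{SIAM J. Comput.} 35, 2006.
\bibitem{Hunter} Z.~Hunter, A.~Milojevi\'c, B.~Sudakov and I.~Tomon. $C_4$-free subgraphs of high degree with geometric applications. arXiv:2506.23942.
\bibitem{KW} S.~Kisfaludi-Bak and G.~van Wordragen. A quadtree, a Steiner spanner, and approximate nearest neighbours in hyperbolic space. arXiv:2305.01356.
\bibitem{KL} R.~Krauthgamer and J.~R.~Lee. Algorithms on negatively curved spaces. FOCS, 2006.
\bibitem{Mat} J.~Matou\v{s}ek. Reporting points in halfspaces. \emph{Comput. Geom.} 2, 1992.
\bibitem{ST} D.~Sleator and R.~Tarjan. A data structure for dynamic trees. \emph{J. Comput. Syst. Sci.} 26, 1983.
\bibitem{SE} S.~Solomon and M.~Elkin. Balancing degree, diameter and weight in Euclidean spanners. arXiv:1108.6022.
\bibitem{WD} T.~Waizer and Y.~Danieli. The price of almost navigability. arXiv:2609.02498.
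\end{thebibliography}

\appendix
\section{Missing Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
(a) By definition, $\rho(p,t)^2/\eta(p)=4\eta(t)\sinh^2(d(p,t)/2)$.

(b) We have $|\eta(x)-\eta(y)|=2\sinh\bigl(\frac12\bigl||x|-|y|\bigr|\bigr)\sqrt{\eta(x)\eta(y)}$. Also $\bigl||x|-|y|\bigr|\le d(x,y)$, with equality in the stated case.

(c) By symmetry assume $d(x,y)\le d(y,z)$. If $d(x,y)\ge1$, then $1-e^{-d}>1/2$ for both pairs, and hyperbolicity gives
\[
\rho(x,z)\le e^{-(x|z)}\le e\max\{e^{-(x|y)},e^{-(y|z)}\}\le2e\max\{\rho(x,y),\rho(y,z)\}.
\]
If $d(x,y)<1$, then $(x|z)\ge(y|z)-1$ and $1-e^{-d(x,z)}\le1-e^{-2d(y,z)}\le2(1-e^{-d(y,z)})$. So $\rho(x,z)\le2e\rho(y,z)$. In both cases we use $2e<6$.

(d) Since $q$ is on a geodesic, $|q|=(p|q)+(q|t)-(p|t)\le\max\{(p|q),(q|t)\}+1$. Now use $\rho(x,y)\le e^{-(x|y)}$ and $e<3$.

(e) We first note that $M$ is doubling up to any constant scale. Suppose that a ball of radius $R$ is covered by $K$ balls of radius $r_*/2$. As $M$ is geodesic, the concentric ball of radius $R+r_*/2$ is covered by $K$ balls of radius $r_*$, and hence by $K\lambda$ balls of radius $r_*/2$.

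Let $Z$ be a set with pairwise $\rho$-distances greater than $r$ and with $\rho(x,y)\le Cr$ for all $y\in Z$. We may assume $C\ge1$ and $r<1$. Put $a=r/36$. For each $y$, let $\hat y$ be a point on a geodesic from $y$ to $o$ with $\eta(\hat y)=\max\{\eta(y),a\}$. By (b), $\rho(y,\hat y)\le a$. By (c), distinct $y,z\in Z$ satisfy
\[
\rho(\hat x,\hat y)=O_C(a),\qquad\rho(\hat y,\hat z)>a .
\]
All the lifted points have $\eta\ge a$, so (b) gives $\eta(\hat y)=\Theta_C(\eta(\hat x))$. Put $\sigma=a/\eta(\hat x)\le1$. The definition of $\rho$ now gives $d(\hat x,\hat y)=O_C(\sigma)$ and $d(\hat y,\hat z)=\Omega_C(\sigma)$. Doubling up to constant scales yields $|Z|=O_C(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shortcut}]
Decompose the tree into heavy paths~\cite{ST}. Give each node $x$ a weight $w(x)$, equal to one plus the total size of the subtrees of its light children. The total weight $W$ of a heavy path is the size of the subtree of its top node.

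Process each heavy path recursively, starting with the whole path as one interval. Match the two ends of the current interval if they are distinct. Split its interior into a weighted median node and the two parts on either side of it, each of at most half the weight. Recurse on these at most three child intervals. Every node is an end of exactly one interval. A node $x$ lies in at most $\log_2(W/w(x))+2$ intervals, and the top node lies in only one.

Consider the walk from $x$ to $y$ on one heavy path, and an interval containing neither $x$ nor $y$. The intervals are laminar, so the walk can enter this interval only at an end, from which it jumps to the other end. Hence every visited node is an end of the whole path or of a child of an interval containing $x$ or $y$. The number of steps is therefore at most a constant times the number of intervals containing $x$ or $y$.

A general ancestor--descendant path meets $\ell\le\log_2N+1$ heavy paths, with weights $W_1,\dots,W_\ell$ from top to bottom. For $a>1$, its upper end on the $a$th heavy path is the top node. For $a<\ell$, its lower end on that path has weight at least $W_{a+1}$. The total number of steps is
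\[
O\Bigl(\ell+\log N+\sum_{a<\ell}\log\frac{W_a}{W_{a+1}}\Bigr)=O(\log N).\qedhere
\]
\end{proof}

\end{document}
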